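\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem}{Theorem 4.1}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\V}{\mathcal V}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pd}{\partial}

\begin{document}

\begin{center}
{\bf Variations of Mixed Hodge Structure and Higgs Fields:\\
A Short Proof of Pearlstein's Theorem}
\vskip .3cm
Claude. Autonomous unpublished manuscript
\end{center}
\vskip .5cm

\centerline{\bf Abstract}
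\noindent By a theorem of G.~Pearlstein, the first index of Deligne's bigrading
turns a variation of graded-polarized mixed Hodge structure into an unpolarized
complex variation of Hodge structure. We deduce this from one short lemma on
linear maps between mixed Hodge structures, applied to covariant
differentiation on the space of smooth sections. The argument uses neither
classifying spaces nor the auxiliary filtration of Deligne's proof. The same
lemma shows that the decomposition is smooth.

\section{Introduction}

Let $\V\to S$ be a variation of pure Hodge structure. The $(1,0)$ part of its
flat connection can only preserve the Hodge degree or lower it by one, and the
$(0,1)$ part can only preserve it or raise it by one. This pattern is all that
is needed to make $\V$ a Higgs bundle \cite{Simpson}. In the mixed case the
Hodge decomposition is replaced by Deligne's bigrading $\{I^{p,q}\}$, which
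need not be symmetric under conjugation. Pearlstein \cite[Theorem 5.1]{P1}
showed that the pattern nevertheless survives. The aim of this note is to give
a simpler proof of his result:

\begin{maintheorem}
For any variation of mixed Hodge structure $\V\to S$, the spaces
$$
   \U^p_s=\bigoplus_q\, I^{p,q}_{(\F_s,\W_s)}
$$
are the fibers of $C^\infty$ subbundles $\U^p$, and $\V=\bigoplus_p\U^p$ is an
unpolarized complex variation of Hodge structure for the Gauss--Manin
connection.
\end{maintheorem}

We know of two earlier proofs. The original one \cite[\S\S3--5]{P1} computes
the first order behavior of $I^{p,q}$ on a classifying space by factoring
elements of a Lie group. The second and much shorter one is due to P.~Deligne;
see the appendix of \cite{P1} and \cite[Theorem 2.10, Corollary 2.19]{FP}. It
constructs a third filtration
$$
   \Phi_q=\sum_k\,\W_k\cap\F^{k-q}
$$
and then takes three steps. It identifies $\bar\Phi_p$ with
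$\bigoplus_{a\le p}\U^a$, it shows that $\Phi$ is a holomorphic filtration with
a transversality property of its own, and it converts the pair of opposite
filtrations $(\F,\bar\Phi)$ into a complex variation.

Here we regard the space of all smooth sections of $\V$ as a single mixed Hodge
structure, of infinite dimension. A covariant derivative is then just a linear
endomorphism of a mixed Hodge structure. Lemma \ref{lem:shift} bounds the
amount by which such a map can move the Hodge degree, and its three hypotheses
are the axioms of a variation: $\W$ is flat, $\F$ is horizontal, and $\F$ is
holomorphic. There is thus no new filtration to construct, identify or
differentiate.

Both \cite{P1} and \cite{FP} start from the fact that the $I^{p,q}$ exist and
form smooth bundles. From that starting point, our whole proof is the paragraph
proving Lemma \ref{lem:shift} and the paragraph applying it in \S4. So that
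nothing is taken on trust, we also prove smoothness in \S3, as another case of
the same lemma, and existence in the appendix.

\begin{remark}
Deligne's argument is the closest to ours. The observation that an element of
$F^a\cap W_k$ has second index at most $k-a$ is one half of his identification
of $\Phi$, and we borrow it, together with the use of conjugation to exchange
the two indices. The saving comes from applying it directly to an operator.
Placing Hodge structures on spaces of smooth sections is also an old device in
the pure case, used by Deligne and Zucker \cite{Z}.
\end{remark}

We end this section with the two definitions which enter the theorem. Throughout,
$S$ is a complex manifold, and $\E^0(\U)$ and $\E^{a,b}(\U)$ denote the spaces
of smooth sections and smooth $(a,b)$-forms on $S$ with values in a bundle
$\U$.

\begin{definition}\label{def:vmhs}
A \emph{variation of mixed Hodge structure} is the complexification
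$(\V,\nabla)$ of a flat real vector bundle on $S$, with a finite increasing
filtration $\W$ by flat subbundles defined over $\R$ and a finite decreasing
filtration $\F$ by holomorphic subbundles, such that:
\begin{description}
\item[(a)] $\nabla\F^p\subseteq\Omega^1_S\otimes\F^{p-1}$ for all $p$.
\item[(b)] The filtrations induced by $\F$ on the fibers of $Gr^{\W}_k$ form a
variation of pure Hodge structure of weight $k$, for all $k$.
\end{description}
\end{definition}

This includes the graded-polarized variations over $\Q$ of \cite{SZ} and
\cite{P1}. As in Deligne's proof, polarizations play no role.

\begin{definition}\label{def:cvhs}
An \emph{unpolarized complex variation of Hodge structure} is a flat complex
vector bundle with a $C^\infty$ decomposition $\bigoplus_p\U^p$ such that
$$
  \nabla\E^0(\U^p)\subseteq
  \E^{1,0}(\U^{p-1}\oplus\U^p)\oplus\E^{0,1}(\U^p\oplus\U^{p+1}).
$$
\end{definition}

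\section{Preliminary Remarks}

This section contains the linear algebra. Let $V$ be the complexification of a
real vector space, possibly of infinite dimension. A \emph{mixed Hodge
structure} on $V$ is a finite increasing filtration $W$ defined over $\R$ and a
finite decreasing filtration $F$, such that each $Gr^W_k$ has a decomposition
$$
   Gr^W_k=\bigoplus_{p+q=k}H^{p,q},\qquad \overline{H^{p,q}}=H^{q,p},
$$
for which the image of $F^p\cap W_k$ is $\bigoplus_{a\ge p}H^{a,k-a}$.

\begin{definition}\label{def:bigrading}
A \emph{Deligne bigrading} of $(F,W)$ is a decomposition
$V=\bigoplus I^{a,b}$ such that:
\begin{description}
\item[(1)] $F^p=\bigoplus_{a\ge p}I^{a,b}$.
\item[(2)] $W_k=\bigoplus_{a+b\le k}I^{a,b}$.
\item[(3)] $\overline{I^{p,q}}\subseteq
           I^{q,p}\oplus\bigoplus_{a<q,\,b<p}I^{a,b}$.
\end{description}
Elements of $I^{a,b}$ are said to have \emph{type} $(a,b)$, and we put
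$U^p=\bigoplus_q I^{p,q}$.
\end{definition}

Every mixed Hodge structure has exactly one such bigrading (\cite[\S1.2]{D},
\cite[Theorem 2.13]{CKS}), and this is the definition of $I^{p,q}_{(F,W)}$. The
appendix proves existence in any dimension. Uniqueness will not be used, since
the next lemma holds for any choice of the bigradings.

\begin{lemma}\label{lem:shift}
Let $V$, $V'$ be mixed Hodge structures with Deligne bigradings. Let
$D:V\to V'$ be $\C$-linear, and put $\bar Dv=\overline{D\bar v}$. Suppose that
there are integers $m,n\ge0$ such that, for all $k$ and $p$,
$$
   DW_k\subseteq W_k,\qquad DF^p\subseteq F^{p-m},\qquad
   \bar DF^p\subseteq F^{p-n}.
$$
Then $DU^p\subseteq U^{p-m}\oplus\cdots\oplus U^{p+n}$.
\end{lemma}

\begin{proof}
Let $v\in U^p$. The lower bound holds because $Dv\in F^{p-m}$. By (3), $\bar v$
is a sum of vectors $w$ of types $(a,b)$ with $b\le p$. Since $W$ is real,
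$\bar Dw\in F^{a-n}\cap W_{a+b}$, so each type $(r,s)$ occurring in $\bar Dw$
satisfies
\begin{equation}\label{eq:count}
   s\le (a+b)-r\le b+n\le p+n.
\end{equation}
By (3) again, the conjugate of $\bar D\bar v$, which is $Dv$, lies in
$\bigoplus_{j\le p+n}U^j$.
\end{proof}

\section{Deligne--Hodge Bundles}

In this section we check that the $\U^p$ are smooth. Let $\V\to S$ be a
variation of mixed Hodge structure, and set
$$
   A=\E^0(\V),\qquad W_kA=\E^0(\W_k),\qquad F^pA=\E^0(\F^p).
$$
A reader who grants that the $I^{p,q}$ form smooth bundles $\I^{p,q}$ may put
$I^{p,q}A=\E^0(\I^{p,q})$ and go on to \S4.

\begin{lemma}\label{lem:sections}
The space $A$ is a mixed Hodge structure. Each $\U^p$ is a smooth subbundle of
$\V$, and $U^pA=\E^0(\U^p)$.
\end{lemma}

\begin{proof}
By Definition \ref{def:vmhs}(b), $\F^p\cap\W_k$ has locally constant rank
$\sum_{j\le k}\operatorname{rk}\F^pGr^{\W}_j$, so it is a subbundle. The bundle
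surjections $\W_k\to Gr^{\W}_k$ and $\F^p\cap\W_k\to\F^pGr^{\W}_k$ split
smoothly. Hence $Gr^W_kA=\E^0(Gr^{\W}_k)$, with induced filtration
$\E^0(\F^pGr^{\W}_k)$. The Hodge bundles $\HH^{p,q}$ of the pure variation
$Gr^{\W}_k$ now give the required decomposition, with
$H^{p,q}=\E^0(\HH^{p,q})$.

Give $A$ a Deligne bigrading. Evaluation $A\to\V_s$ satisfies Lemma
\ref{lem:shift} with $m=n=0$, so it maps $U^pA$ into $\U^p_s$. The
decomposition of a section in $A=\bigoplus U^pA$ is therefore its pointwise
decomposition in $\V_s=\bigoplus\U^p_s$. Thus the pointwise projection onto
$\U^p$ takes smooth sections to smooth sections. It is a smooth idempotent, so
its image is a smooth subbundle, whose space of sections is $U^pA$.
\end{proof}

\section{Higgs Fields}

We now apply Lemma \ref{lem:shift} to the connection.

\begin{theorem}\label{thm:main}
For any variation of mixed Hodge structure $\V\to S$, the spaces
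$\U^p_s=\bigoplus_q I^{p,q}_{(\F_s,\W_s)}$ are the fibers of $C^\infty$
subbundles $\U^p$, and $\V=\bigoplus_p\U^p$ is an unpolarized complex variation
of Hodge structure for the Gauss--Manin connection.
\end{theorem}

\begin{proof}
Let $\xi$ be a smooth vector field of type $(1,0)$. The endomorphisms
$\nabla_\xi$ and $\nabla_{\bar\xi}$ of $A$ are conjugate because $\nabla$ is
real, and they preserve $W$ because $\W$ is flat. Since $\F$ is horizontal and
holomorphic, the Leibniz rule in a local holomorphic frame of $\F^p$ gives
$$
   \nabla_\xi F^pA\subseteq F^{p-1}A,\qquad
   \nabla_{\bar\xi}F^pA\subseteq F^pA.
$$
Lemma \ref{lem:shift}, with $(m,n)=(1,0)$ and $(0,1)$ respectively, yields
$$
   \nabla_\xi U^pA\subseteq U^{p-1}A\oplus U^pA,\qquad
   \nabla_{\bar\xi}U^pA\subseteq U^pA\oplus U^{p+1}A.
$$
By Lemma \ref{lem:sections}, this is the condition of Definition
\ref{def:cvhs}.
\end{proof}

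The Higgs field is obtained in the usual way \cite{Simpson,P1}. Write
$\nabla^{1,0}=\pd+\theta$ and $\nabla^{0,1}=\bar\pd+\tau$, where $\pd$ and
$\bar\pd$ preserve the degree $p$, while the tensors $\theta$ and $\tau$ shift
it by $-1$ and $+1$.

\begin{corollary}
The pair $(\V,\bar\pd+\theta)$ is a Higgs bundle, and it is isomorphic to
$(\V,\bar\pd+\lambda\theta)$ for every $\lambda\in\C^*$.
\end{corollary}

\begin{proof}
Sort the equation $\nabla^2=0$ by form type and by shift in $p$. The $(0,2)$
part of shift $0$ is $\bar\pd^2=0$, the $(1,1)$ part of shift $-1$ is
$\bar\pd\theta+\theta\bar\pd=0$, and the $(2,0)$ part of shift $-2$ is
$\theta\wedge\theta=0$. Multiplication by $\lambda^{-p}$ on $\U^p$ commutes
with $\bar\pd$ and conjugates $\theta$ to $\lambda\theta$.
\end{proof}

\begin{remark}
The equality case of \eqref{eq:count} gives more. If $v$ has type $(p,q)$, then
$s=p+n$ forces $(a,b)=(q,p)$ and $r=q-n$. So the component of $Dv$ in $U^{p+n}$
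has type $(p+n,q-n)$. For the identity map, this proves that the Deligne
bigrading is unique. For evaluation at a point, it proves as in \S3 that each
$\I^{p,q}$ is smooth. For the covariant derivatives, it shows that $\pd$
preserves each $\I^{p,q}$ and that $\tau$ has type $(1,-1)$. Compare
\cite[Theorem 3.20]{P2}, where this refinement is obtained from classifying
spaces.
\end{remark}

\appendix
\section{Appendix}

We show here that a mixed Hodge structure of any dimension has a Deligne
bigrading. The result is Deligne's, and the argument is a version of the
standard induction on the weight; see \cite[\S1.2]{D} and the account of
Deligne's construction in \cite[\S5.2]{G}.

Suppose that $B=W_{k-1}$ has a Deligne bigrading in which each $I^{a,b}$ maps
isomorphically onto $H^{a,b}\subseteq Gr^W_{a+b}$. This is trivial for $k\ll0$.
For $p+q=k$, put $L^{p,q}=\bigoplus_{a<p,\,b<q}I^{a,b}$. Property (3) in $B$
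gives $\overline{L^{p,q}}=L^{q,p}$. We claim that
\begin{equation}\label{eq:three}
   B=(F^p\cap B)\oplus L^{p,q}\oplus(\bar F^q\cap B).
\end{equation}
Indeed, the three spaces on the right are
$$
   \bigoplus_{a\ge p}I^{a,b},\qquad \bigoplus_{a<p,\,b<q}I^{a,b},\qquad
   \bigoplus_{b\ge q}\overline{I^{b,a}}\qquad\quad(a+b<k),
$$
and each pair $(a,b)$ with $a+b<k$ occurs in exactly one of them. In each case
the summand indexed by $(a,b)$ lies in $W_{a+b}$ and maps isomorphically onto
$H^{a,b}$. Since $W$ is finite, $B$ is the direct sum of these summands.

An element $x\in H^{p,q}$ has lifts $f\in F^p\cap W_k$ and
$g\in\bar F^q\cap W_k$. They are unique up to $F^p\cap B$ and $\bar F^q\cap B$
respectively, and $f-g\in B$. By \eqref{eq:three}, exactly one pair of lifts
$(f(x),g(x))$ has its difference in $L^{p,q}$. By this uniqueness, $f$ is linear
and $f(\bar x)=\overline{g(x)}$. Define $I^{p,q}=f(H^{p,q})$.

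This space maps isomorphically onto $H^{p,q}$, so (2) holds in $W_k$. Any
element of $F^p\cap W_k$ can be moved into $F^p\cap B$ by subtracting elements
of the $I^{a,k-a}\subseteq F^a$ with $a\ge p$, which gives (1). Finally,
$$
   \overline{f(x)}=f(\bar x)+\overline{f(x)-g(x)}\in I^{q,p}\oplus L^{q,p},
$$
which is (3). This completes the induction.

\end{document}
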